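# Localization and Superdiffusion of a Hole in Degenerate Spin Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hole in an infinite-temperature Mott insulator is expected to end up diffusing, because the spins it displaces record its path. We prove that this expectation fails on square lattices from which an arbitrarily small fraction of the sites has been removed in a periodic pattern. On one such lattice the hole is exponentially localized at all times, for any number $N\ge2$ of spin components. That lattice is connected, has no disorder, and supports ballistic motion when the spins are polarized. The survival probability never relaxes, and it returns arbitrarily close to one. On a second lattice the mean-square displacement grows at least as $t^\alpha$, with $\alpha$ as close to 2 as desired. Whether the hole diffuses when no sites are removed remains open.

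---

A classical walker diffuses on every connected periodic lattice, while a free quantum particle crosses the same lattice ballistically. A hole in a paramagnetic Mott insulator appears to lie between the two. Each of its steps moves a spin, so two paths with the same end points interfere only to the extent that they leave the same spin state behind [1,2]. It is natural to suppose that this loss of coherence eventually restores the classical law.

Carlström, Prokof'ev, and Svistunov [3] simulated the process on the square lattice for a few hopping times. They found motion that is neither ballistic nor diffusive. They left open whether diffusion sets in, whether interference dies out, and whether the survival probability might decay more slowly than $1/t$. Kanász-Nagy *et al.* [4] argued for diffusion from a Bethe-lattice approximation, and Xiao and Wan [5] computed the mobility by quantum Monte Carlo. On the rigorous side, Feldheim and Sodin [6] proved Lifshitz tails for distinguishable spins and asked whether this operator shows any counterpart of Anderson localization.

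Several known mechanisms confine particles without disorder. They include Aharonov–Bohm cages [7], their many-body analogues [8], and conserved local quantities that break a lattice into finite percolation clusters [9,10]. For the infinite-$U$ Hubbard model, Dias and Gouveia [11] built localized one-hole states on flat-band lattices, and Kim [12] exploited conserved singlets that control the flux seen by the hole. Closest to the present work, Peshcherenko *et al.* [13] showed that triplet bonds on the sawtooth chain can confine a hole by destructive interference. Our construction draws on these ideas. We know of no earlier proof that a hole in a *random* spin background is completely localized on a two-dimensional lattice. The new difficulty there is that the hole can go around an obstacle and rearrange it from behind.

In this Letter, we obtain results valid for all times, for the Hamiltonian and the initial state of Ref. [3], on periodic subsets of the square lattice with density arbitrarily close to one.

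Let $\Lambda\subset\mathbb Z^2$, with an edge between any two of its sites that are nearest neighbors. We consider the $N$-component Hubbard model on $\Lambda$ at $U=\infty$, with unit hopping and one hole. Write $(xy)$ for the operator that exchanges the contents of sites $x$ and $y$, and $P_x$ for the projector onto states with the hole at $x$. Then

$$
H=-K,\qquad K=\sum_{x\in\Lambda}\sum_{y\sim x}T_{yx},\qquad T_{yx}=(xy)P_x . \tag{1}
$$

For fermions the overall sign is reversed, which is a gauge transformation because $\Lambda$ is bipartite.

The initial state is $\psi_0=|\mathbf r_0,\gamma\rangle$. The hole is at $\mathbf r_0$, and the spins $\gamma$ are independent and uniform on $\{1,\dots,N\}$. For $N=\infty$ all spins are different. The Hilbert space is spanned by the finite rearrangements of this configuration. With $\mathbb E$ denoting the average over $\gamma$, put

$$
\psi_t=e^{iKt}\psi_0,\qquad \rho_\gamma(\mathbf r,t)=\|P_{\mathbf r}\psi_t\|^2,\qquad \rho=\mathbb E\,\rho_\gamma .
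$$

If $\pi$ permutes $k$ occupied sites and has $c(\pi)$ cycles, fixed points included, then

$$
\tau_N(\pi):=\mathbb E\langle\psi_0|\pi|\psi_0\rangle=N^{c(\pi)-k}. \tag{2}
$$

For $N=\infty$ this is 1 for the identity and 0 otherwise. We extend $\tau_N$ linearly. It factorizes over disjoint sets of sites.

**Theorem 1 (localization).** *For every $\varepsilon>0$ there are a connected periodic set $\Lambda\subset\mathbb Z^2$ of density at least $1-\varepsilon$ and a length $L$ with the following property. For all $N\in\{2,3,\dots,\infty\}$, all $\mathbf r_0\in\Lambda$, and all integers $R\ge0$,*

$$
\mathbb E\,\sup_{t}\sum_{|\mathbf r-\mathbf r_0|_\infty>(R+2)L}\rho_\gamma(\mathbf r,t)\;\le\;4\cdot2^{-R}. \tag{3}
$$

*In particular, the mean-square displacement is bounded in time. Almost surely, $\psi_0$ lies in the closed span of finitely supported eigenvectors of $H$. Each $\rho(\mathbf r,t)$ is almost periodic in $t$, and $\limsup_{t\to\infty}\rho(\mathbf r_0,t)=1$.*

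**Theorem 2 (superdiffusion).** *For every $\varepsilon>0$ and $\alpha<2$ there are a connected periodic set $\Lambda\ni0$ of density at least $1-\varepsilon$ and constants $c,t_0>0$ such that, for $\mathbf r_0=0$ and every spin configuration $\gamma$,*

$$
\sum_{\mathbf r}|\mathbf r|^2\rho_\gamma(\mathbf r,t)\ge c\,t^\alpha\qquad(t\ge t_0). \tag{4}
$$

The building block for Theorem 1 is the 14-site *valve* of Fig. 1. A hole entering at $a$ can reach the exit $b$ along two arms of equal length. Exact cancellation at $b$ requires that a trip around the ring act on the spins as $-1$. An ordinary ring of the square lattice cannot do this, since it permutes an odd number of spins cyclically. A singlet on $u,d$ changes the count. The hole passes through the singlet without moving it, and the ring then permutes ten spins.

```
 y =  3     .   d   p0  p1  p2  .   .
 y =  2     o   a   u   .   p3  .   o
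 y =  1     .   m   .   .   b   o   o
 y =  0     .   q0  q1  q2  q3  .   .
 y = -1     .   l   .   .   .   .   .
       x = -1   0   1   2   3   4   5
```

**FIG. 1.** One cell of a corridor. The 14 named sites form the valve, the sites marked `o` are connectors, and dots are removed sites. Cells repeat with horizontal period 7. A valve touches the rest of the lattice only through one edge at $a$ and one at $b$. The leaf $l$ at $q_0$ compensates for the extra neighbor of $p_0$.

To make this precise, define

$$
\begin{aligned}
U_+&=(b\,p_3)(p_3p_2)(p_2p_1)(p_1p_0)(p_0a),\\
U_-&=(b\,q_3)(q_3q_2)(q_2q_1)(q_1q_0)(q_0m)(m\,a).
\end{aligned}
$$

The permutation $C=U_-^{-1}U_+$ fixes $a$ and is a 10-cycle on $p_0,\dots,p_3,b,q_3,\dots,q_0,m$. Consider the twelve sites of the valve other than $a$ and $l$. In the group algebra of their permutations, let $Z$ be the central projector onto Young diagrams with at most two rows. These are the representations that occur for spin 1/2. Hence $Z=1$ when $N=2$, and for any $N$ the projector $Z$ annihilates the antisymmetrizer of any three of the sites. Set

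$$
\Pi=Z\cdot\frac{1-(ud)}{2}\cdot\frac1{10}\sum_{j=0}^{9}(-C)^j . \tag{5}
$$

The three factors are commuting orthogonal projectors. We call the valve *shut* in a state $\chi$ if $\Pi\chi=\chi$.

The weight $\kappa_N=\tau_N(\Pi)$ of shut states is bounded below uniformly in $N$. For $N=2$, Eq. (2) gives

$$
\kappa_2=\frac14\cdot\frac{1}{10\cdot2^{10}}\sum_{j=0}^9(-1)^j2^{\gcd(j,10)}=\frac{25}{1024}. \tag{6}
$$

For finite $N$, restricting the trace to two of the components gives $\kappa_N\ge(2/N)^{12}\kappa_2>0$. As $N\to\infty$, Eq. (2) shows that $\kappa_N\to\kappa_\infty$. Finally, $\kappa_\infty=\tau_\infty(\Pi^\dagger\Pi)$ is the sum of the squared moduli of the coefficients of $\Pi\neq0$, so it is positive. Therefore

$$
\kappa:=\inf_{2\le N\le\infty}\kappa_N>0 .
$$

**Lemma 1.** *Let $K_v$ be the part of $K$ on the edges of a valve $v$. Let $\chi$ have the hole at $a$ and satisfy $\Pi\chi=\chi$. There are six further vectors, with the hole in $v\setminus\{a,b\}$, which together with $\chi$ span a $K_v$-invariant space.*

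*Proof.* The antisymmetrizer of $u,d,p_0$ is proportional to $[1-(up_0)-(dp_0)][1-(ud)]$. It annihilates $\chi$, and $(ud)\chi=-\chi$. Thus

$$
[(up_0)+(dp_0)]\chi=\chi . \tag{7}
$$

Put $\phi_0=(ap_0)\chi$. We have $(p_0u)(ua)=(ap_0)(up_0)$ and $(au)(up_0)(ap_0)=(up_0)$, and likewise with $d$ in place of $u$. Equation (7) therefore gives

$$
(T_{p_0u}T_{ua}+T_{p_0d}T_{da})\chi=\phi_0,\qquad
(T_{au}T_{up_0}+T_{ad}T_{dp_0})\phi_0=\chi . \tag{8}
$$

So the two routes through the singlet add up to a single route of unit amplitude. Define

$$
\mu=T_{ma}\chi,\qquad \phi_0'=T_{q_0m}\mu,\qquad \lambda=T_{lq_0}\phi_0',
$$

and, for $j=1,2,3$, let $\phi_j=T_{p_jp_{j-1}}\phi_{j-1}$ and $\phi_j'=T_{q_jq_{j-1}}\phi'_{j-1}$. The six vectors are

$$
\begin{aligned}
f_1&=(T_{ua}+T_{da})\chi+\mu,\\
f_2&=(T_{up_0}+T_{dp_0})\phi_0+\mu+\lambda,\\
g_j&=\phi_j+\phi_j'\qquad(j=0,1,2,3).
\end{aligned}
$$

Using Eq. (8) and the fact that $T_{xy}$ undoes $T_{yx}$, we find

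$$
\begin{aligned}
K_v\chi&=f_1, & K_vf_1&=3\chi+g_0, & K_vf_2&=2\chi+2g_0,\\
K_vg_0&=f_2+g_1, & K_vg_1&=g_0+g_2, & K_vg_2&=g_1+g_3,
\end{aligned} \tag{9}
$$

and $K_vg_3=g_2+(U_++U_-)\chi$. The last term is the amplitude at $b$. It equals $U_-(C+1)\chi=0$. ∎

The cancellation holds at all energies. It also holds however the valve's spins are entangled with the rest of the system, which allows us to combine valves.

**Lemma 2.** *Let $\mathcal S$ be a finite family of disjoint valves, and let $\Omega$ be a finite set of sites. Suppose that $\Omega$ meets each $v\in\mathcal S$ exactly in its entrance $a_v$, and that every edge leaving $\Omega$ leads from some $a_v$ into $v$. If a state has the hole in $\Omega$ and all valves of $\mathcal S$ shut, then under $e^{iKt}$ the hole stays in $\Omega\cup\bigcup_{v\in\mathcal S}(v\setminus\{b_v\})$ for all $t$.*

*Proof.* Let $W$ be spanned by two kinds of vectors. The first kind have the hole at a site of $\Omega$ and all valves of $\mathcal S$ shut. The second kind are the vectors $f_1,f_2,g_0,\dots,g_3$ built from a vector of the first kind whose hole is at some $a_v$.

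A hop inside $\Omega$ commutes with every $\Pi_v$, $v\in\mathcal S$, so it preserves the first kind. The hops from $a_v$ into $v$ add up to $f_1$. On vectors of the second kind $K=K_v$, and Lemma 1 applies. Hence $KW\subset W$. Since $K$ is bounded, the closure of $W$ is invariant under $e^{iKt}$. ∎

The lattice of Theorem 1 is assembled as follows.

- Choose $n$ with $(1-\kappa)^n\le1/12$. (For $N=2$ alone, $n=102$ suffices.)
- A *corridor* consists of $n$ cells of Fig. 1 followed by their mirror image. Its length is $14n$, and the entrance of each valve faces the nearer end.
- Choose $M\ge5$ so large that $(M/L)^2\ge1-\varepsilon$, where $L=M+14n$. The *rooms* are the full squares $\{0,\dots,M-1\}^2+L\mathbf j$, with $\mathbf j\in\mathbb Z^2$.
- Join each pair of horizontally adjacent rooms by a corridor running along their lowest five rows. Obtain the vertical corridors by reflection in the diagonal. Remove all other sites.

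The resulting set $\Lambda$ is connected and periodic, with density at least $1-\varepsilon$.

*Proof of Theorem 1.* Translate $\Lambda$ so that $\mathbf r_0$ lies in the room $\mathbf j=0$ or in a corridor attached to it. In the second case, ignore the valves of that corridor and declare it open.

Fix $R$, and consider the valves of all remaining corridors that touch a room with $|\mathbf j|_\infty\le R$. Their projectors $\Pi_v$ act on disjoint sets of occupied sites. For a pattern $s=(s_v)$ of zeros and ones, let $\Pi^s$ be the product of $\Pi_v$ over valves with $s_v=1$ and of $1-\Pi_v$ over the others. These are mutually orthogonal projectors that sum to the identity. By factorization of $\tau_N$,

$$
\mathbb E\|\Pi^s\psi_0\|^2=\prod_v\kappa_N^{s_v}(1-\kappa_N)^{1-s_v}. \tag{10}
$$

Given $s$, call a corridor *closed* if each of its two halves contains a valve with $s_v=1$, and *open* otherwise. Requiring both halves is what protects a shut valve from a hole that arrives on its far side. Under the law (10), corridors are independent, and each one not declared open is open with probability at most $2(1-\kappa)^n\le1/6$.

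Call $s$ *good* if every room connected to room $0$ by open corridors has $|\mathbf j|_\infty\le R$. Let $\Pi_R$ be the sum of $\Pi^s$ over good patterns. A pattern that is not good contains a self-avoiding path of $R+1$ open corridors starting at room $0$. There are at most $4\cdot3^R$ such paths, and at most one corridor on each was declared open. Therefore

$$
\mathbb E\|(1-\Pi_R)\psi_0\|^2\le4\cdot3^R\,6^{-R}=4\cdot2^{-R}. \tag{11}
$$

Now let $s$ be good, and consider the cluster of rooms connected to room $0$. From each end of a closed corridor that lies in this cluster, walk inward to the first valve with $s_v=1$. It lies in the nearer half, so it is reached at its entrance. Let $\mathcal S$ be the family of these valves. Let $\Omega$ consist of the rooms of the cluster, the open corridors between them, and the parts of the closed corridors that precede these valves, including the entrances $a_v$.

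Lemma 2 applies to $\Pi^s\psi_0$. Its hole therefore stays in the rooms with $|\mathbf j|_\infty\le R$ and the corridors attached to them. All these sites are within distance $(R+2)L$ of $\mathbf r_0$.

By linearity the same holds for $\Pi_R\psi_0$. Only $(1-\Pi_R)\psi_0$ contributes beyond that distance, so for every $\gamma$ and $t$ the sum in Eq. (3) is at most $\|(1-\Pi_R)\psi_0\|^2$. Equation (11) now proves Eq. (3).

The evolution of $\Pi_R\psi_0$ involves only finitely many configurations. Hence $\Pi_R\psi_0$ is a finite sum of finitely supported eigenvectors. The bound (11) is summable in $R$, so $\Pi_R\psi_0\to\psi_0$ almost surely.

Finally, $\mathbb E\|P_{\mathbf r}e^{iKt}\Pi_R\psi_0\|^2$ is an average over finitely many spins, and so is a trigonometric polynomial in $t$. By Eq. (11) it differs from $\rho(\mathbf r,t)$ by at most $4\cdot2^{-R/2}$, uniformly in $t$. Thus $\rho(\mathbf r,t)$ is almost periodic. In particular, $\rho(\mathbf r_0,t)$ comes arbitrarily close to its initial value 1 at arbitrarily late times. ∎

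The confinement is produced entirely by the spins. Every site of $\Lambda$ can be reached by allowed moves. In a polarized background no valve is shut, and the hole is a free particle on a periodic graph, which moves ballistically [14]. Making the spins random therefore takes the hole from faster than a classical walker to no transport at all.

Part of the effect survives even for $n=1$. For a hole starting in a room, the four surrounding valves are all shut with weight $\kappa_N^4$. By Lemma 2, $\psi_0$ then has a component in the point spectrum with positive probability. Since $\rho(\mathbf r_0,t)\ge\mathbb E|\langle\psi_0|\psi_t\rangle|^2$, Wiener's theorem shows that the time-averaged survival probability stays bounded away from zero.

We turn to the opposite behavior. Here we adapt the idea that a single energy at which scattering vanishes can dominate transport, known from the random-dimer model [15] and from nodal scattering [16]. Near that energy the hole will be kept on a tree, where its motion does not depend on the spins.

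*Proof of Theorem 2.* Choose an integer $\nu\ge3$ with $2-1/(\nu-1)\ge\alpha$. Let $\mathbb T$ consist of the following sites, where $j\in\mathbb Z$:

- the row $y=0$;
- the stalks $(3j,\pm y)$, for $1\le y\le\nu+2$;
- the leaves $(3j+(-1)^y,\pm y)$, for $3\le y\le\nu+2$.

With its nearest-neighbor edges, $\mathbb T$ is a tree. Add the sites $(3j,\pm(\nu+3))$ and the full rows $\nu+4\le y\le L-\nu-4$, and repeat the pattern with vertical period $L$. For large $L$, this gives a connected periodic set $\Lambda$ of density at least $1-(2\nu+7)/L\ge1-\varepsilon$. The only edges leaving $\mathbb T$ start at the *tips* $(3j,\pm(\nu+2))$, one edge per tip.

We first construct Bloch waves of the adjacency matrix $K_{\mathbb T}$ of the tree, with small eigenvalue $E$. Let $h_y$ be the ratio of the amplitudes at heights $y$ and $y-1$ of a stalk. A leaf carries $1/E$ times the amplitude of its stalk site. The eigenvalue equations on a stalk then give $h_{\nu+3}=0$ and

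$$
\begin{aligned}
h_y&=\frac{E}{E^2-1-Eh_{y+1}}=-E+O(E^3)\qquad(3\le y\le\nu+2),\\
h_2&=\frac1{E-h_3}=\frac1{2E}+O(E),\qquad h_1=\frac1{E-h_2}=-2E+O(E^3).
\end{aligned} \tag{12}
$$

Normalize the amplitude at the origin to 1. The stalk amplitudes $h_1\cdots h_y$ and the leaf amplitudes $h_1\cdots h_y/E$, $y\ge3$, are analytic at $E=0$. The amplitude at a tip is $O(E^\nu)$.

For Bloch phase $e^{ik}$ per period, the amplitudes at $(1,0)$ and $(2,0)$ are $(E+e^{ik})/(E^2-1)$ and $(1+Ee^{ik})/(E^2-1)$. The remaining equation, at the origin, reads

$$
2\cos k=(E-2h_1)(E^2-1)-2E=-7E+O(E^3). \tag{13}
$$

Near $k=\pi/2$ it defines an analytic band $E(k)$ with $E(\pi/2)=0$ and $E'(\pi/2)=2/7$. The Bloch waves $e^{ikj}w_k(\xi)$ are analytic in $k$. Here $\xi$ runs over the $j$th cell, which consists of three row sites and the two stalks at $x=3j$ with their leaves.

Take a smooth function $\eta\ge0$ with unit integral, supported in $[-1,1]$. For large $t$, set $\delta=t^{-1/(\nu-1)}$ and

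$$
\Phi_s(j,\xi)=\delta^{-1/2}\int\eta\!\left(\frac{k-\pi/2}{\delta}\right)e^{ikj+iE(k)s}\,w_k(\xi)\,dk .
$$

Then $\Phi_s=e^{iK_{\mathbb T}s}\Phi_0$, and $\Phi_0$ equals $\delta^{1/2}$ at the origin. Parseval's identity, with one integration by parts for the last estimate, gives

$$
\|\Phi_s\|=O(1),\qquad \|\Phi_s\|_{\rm tips}=O(\delta^\nu),\qquad \|(j+\tfrac27t)\Phi_t\|=O(\delta^{-1}+\delta t). \tag{14}
$$

The constants depend only on $\nu$ and $\eta$. Since $\nu\ge3$, we have $\delta^{-1}\le\delta t$. The part of $\Phi_t$ with $|j|<t/7$ therefore has norm $O(\delta)$.

Define an isometry $I$ from $\ell^2(\mathbb T)$ into the many-body space. It sends a site to the configuration obtained from $\psi_0$ by moving the hole to that site along the unique path in $\mathbb T$. The operator $KI-IK_{\mathbb T}$ consists only of hops out of the tips. Duhamel's formula and Eq. (14) yield, for every $\gamma$,

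$$
\|e^{iKt}I\Phi_0-I\Phi_t\|=O(t\delta^\nu)=O(\delta).
$$

Since $\langle I\Phi_0|\psi_0\rangle=\delta^{1/2}$, it follows that $|\langle I\Phi_t|\psi_t\rangle|\ge\delta^{1/2}-O(\delta)$.

Let $Q$ be the probability that the hole has $|x|\ge t/3$ at time $t$. For large $t$, all cells with $|j|\ge t/7$ lie in this region. Splitting $\Phi_t$ at $|j|=t/7$, we obtain $|\langle I\Phi_t|\psi_t\rangle|\le O(Q^{1/2})+O(\delta)$. Hence $Q\ge c'\delta$ for large $t$, with some $c'>0$. The mean-square displacement is at least $Qt^2/9\ge c\,t^{2-1/(\nu-1)}$. ∎

The density of removed sites in Theorem 1 can be arbitrarily small, but exact caging is impossible when it is zero. Indeed, let $\psi\ne0$ have the hole in a finite subset of $\mathbb Z^2$, and let $x_*$ be the rightmost column where it has weight. In $K\psi$, each site of column $x_*+1$ is fed by a single isometric hop, so nothing cancels. Thus $K^k\psi$ reaches column $x_*+k$ for every $k$, and the hole cannot remain in a finite set.

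In conclusion, a degenerate spin environment does not by itself lead to diffusion. On connected periodic lattices that differ from the square lattice at an arbitrarily small fraction of sites, the hole can be completely localized or almost ballistic. In the first case all three questions of Ref. [3] have definite answers: there is no diffusion, interference persists forever, and the survival probability does not decay. The same example shows that the operator of Ref. [6] can have pure point spectrum on a periodic planar graph.

These results do not decide the long-time law on the complete square lattice, and Theorem 2 gives only a lower bound. They do show that a proof of diffusion there must use more than periodicity, connectivity, and the recording of paths by the spins.

The unit cell in Theorem 1 is too large for present experiments, but its mechanism needs only one 14-site valve, which can be cut out of an optical lattice by blocking sites. Attach the valve to the rest of the lattice at $b$ alone, and start the hole at $a$. For random spins 1/2, Lemma 2 and Eq. (6) show that the probability of finding the hole inside the valve never falls below $25/1024$. For a Néel state with the spin at $u$ reversed, the last two factors of Eq. (5) each have expectation $1/2$, and the bound rises to $1/4$. These bounds hold at $U=\infty$, so they should be observable before superexchange disturbs the singlet.
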